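\documentclass[draftcls, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}

\allowdisplaybreaks

\begin{document}

\title{A Short Proof of Interference-Free Degrees of Freedom \\ in Bursty Interference Channels with a Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Wang, and Suh showed that, for certain antenna configurations, an in-band relay lets both users of a bursty MIMO Gaussian interference channel attain their single-user degrees of freedom (DoF). We give a short proof of this theorem. The relay multiplies its previous block of observations by a fixed Cauchy matrix, or by selected parts of it. One user's contribution is then easy to remove, and the DoF of the other user follow from a single rank count. The proof needs no queues, no feedback of traffic states, and no distinction between low and high traffic. We also give short derivations of the accompanying outer bound and necessary condition. As a further application, we close the gap between the necessary and the sufficient condition.
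\end{abstract}

\section{Introduction}
\label{sec:introduction}

\IEEEPARstart{W}{hen} transmitters are always on, a causal relay adds no degrees of freedom (DoF) to a fully connected interference network~\cite{cj}. Intermittent traffic changes the picture, because it leaves idle slots that a relay can fill.

The single-user case shows how. Suppose that a transmitter with many antennas is active with probability $p$, its receiver has $N$ antennas, and a relay has $L$. The direct link supplies $pN$ DoF. On average, the relay collects $pL$ dimensions per slot and can pass on $(1-p)\min(L,N)$ of them while the transmitter is idle. It therefore adds the smaller of these two numbers.

With two users, signals collide at the relay. Can each user still keep the entire gain? Kim-Wang-Suh~\cite{kws} proved that this is possible for three classes of antenna configurations. Their schemes follow individual symbols through first-in-first-out queues, which the transmitters track by feedback of the traffic states. For a large relay, they separate collided from collision-free symbols and give consecutive collisions special treatment. For a small relay, they schedule the delivery of side information. Each of these two schemes has its own flow analysis, and each needs a second, throttled version for high traffic.

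We prove the same theorem without this bookkeeping. If the relay is linear and its coefficients are fixed in advance, then a user's share of the relay output is a known function of that user's message. A large relay arranges for the transmitter to cancel this share. With a small relay, the unintended receiver decodes the share and subtracts it. Both cases leave a single-user channel of the same form. Its matrix is made of submatrices of a Cauchy matrix, so its rank is found by counting rows and columns, and the count is valid for every $p$. The whole proof is in Section~\ref{sec:innerproof}, and it relies on no coding theorem beyond the point-to-point one.

Several ingredients come from earlier work. Transmit zero-forcing, cancellation in the air for a large relay, and side information for a small relay are all in~\cite{kws}, as are the genies of the outer bound. Interference neutralization was studied by Mohajer et al.~\cite{mdft}, and decoding part of an interferer's message is the approach of Han-Kobayashi~\cite{hk}. Linear relay maps are known to reach the cut-set value in single-source networks~\cite{adt,sbk}. Jeon-Chung-Jafar~\cite{jcj} and Jeon-Wang-Gastpar~\cite{jwg} let amplify-and-forward relays match slots according to their fading states, which is similar in spirit to our rule~\eqref{eq:large}.

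Among bursty networks, Wang-Diggavi~\cite{wd} found that delayed state feedback brings only a bounded gain to the interference channel (IC) without a relay. Kim-Mohajer-Suh~\cite{kms} showed that a relay that ignores the states suffices in the multiple access channel. Our contribution is a pair of forwarding rules that reduce the IC with a relay to one single-user calculation.

\section{Model}
\label{sec:model}

We use the model of~\cite{kws}. Each transmitter has $M \geq 1$ antennas, each receiver has $N \geq 1$, and the relay has $L \geq 0$. Throughout, $k \in \{1,2\}$ is a user and $j = 3-k$ is the other user. The messages $W_1, W_2$ are independent and uniform. The traffic states $S_{kt}$ are Bern($p$), $0<p<1$, independent across users and time. At time $t$, receiver $k$ and the relay observe
\begin{align*}
Y_{kt} &= \bH_{kk} S_{kt} X_{kt} + \bH_{kj} S_{jt} X_{jt} + \bH_{kR} X_{Rt} + Z_{kt}, \\
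Y_{Rt} &= \bH_{R1} S_{1t} X_{1t} + \bH_{R2} S_{2t} X_{2t} + Z_{Rt},
\end{align*}
where all noise entries are i.i.d. $\mathcal{CN}(0,1)$. The receivers know the states $S_t = (S_{1t},S_{2t})$. The permitted encoders are
\begin{align*}
X_{kt} = f_{kt}(W_k, S_{kt}, S^{t-1}), \qquad X_{Rt} = f_{Rt}(Y_R^{t-1}, S^t),
\end{align*}
with average power at most $P$ per antenna.

The channel matrices are constant, known to all nodes, and of full rank. As the zero-forcing in~\cite{kws} also requires, full rank includes the matrices formed by joining links that leave one node or enter one node. This holds for almost every choice of coefficients.

The DoF region $\mathcal{D}$ consists of the limits of $(R_1,R_2)/\log P$ as $P \to \infty$, over rate pairs achievable at power $P$. It is closed, by a diagonal argument.

\section{Main Results}
\label{sec:mainresults}

The benchmark is the single-user DoF~\cite[Theorem~1]{kws},
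\begin{align*}
d^* = \min \big\{ p \min(M, N+L), \ p \min(M+L, N) + (1-p) \min(L,N) \big\}.
\end{align*}
A configuration $(M,N,L)$ \emph{attains interference-free DoF} if $(d^*,d^*) \in \mathcal{D}$ for every $p \in (0,1)$. We begin with the converse statements, which are Theorem~2 and Corollary~1 of~\cite{kws}.

\begin{theorem}
\label{thm:outer}
Every $(d_1,d_2) \in \mathcal{D}$ satisfies $d_1, d_2 \leq d^*$ and
\begin{align}
d_1 + d_2 \leq{} & \min \left\{ \begin{array}{l}
p \min\{(M-N)^+, N+L\}, \\
p \min\{(M+L-N)^+, N\} + (1-p) \min\{(L-N)^+, N\}
\end{array} \right\} \notag \\
& + p^2 \min(2M+L,N) + 2p(1-p) \min(M+L,N) + (1-p)^2 \min(L,N). \label{eq:sum}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:outerproof}.
\end{IEEEproof}

\begin{corollary}
\label{cor:nec}
A configuration that attains interference-free DoF satisfies one of
\begin{align*}
\mathcal{C}_1 &: 2M \leq N, \\
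\mathcal{C}_2 &: M \geq 2N+L \text{ and } L \geq 2N, \\
\mathcal{C}_3 &: M \geq 2N \text{ and } 3L \leq N.
\end{align*}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:nec}.
\end{IEEEproof}

The main theorem is Theorem~3 of~\cite{kws}. Its last sentence below is an addition that comes with the new proof.

\begin{theorem}
\label{thm:inner}
Interference-free DoF are attained under each of $\mathcal{C}_1$, $\mathcal{C}_2$, and
\begin{align*}
\mathcal{C}'_3 : M \geq 2N+L \text{ and } 3L \leq N.
\end{align*}
This remains true if each transmitter knows only its own traffic states.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:innerproof}.
\end{IEEEproof}

The configurations in $\mathcal{C}_3$ but not in $\mathcal{C}'_3$ are left open in~\cite{kws}. The same tools settle them. Nothing else in the paper depends on this extension.

\begin{theorem}
\label{thm:exact}
Under $\mathcal{C}_3$, interference-free DoF are attained if and only if $2M \geq 3N+5L$.
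\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:exact}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:inner}}
\label{sec:innerproof}

We use the standard coding theorem for a fading channel whose state is known at the receiver.

\begin{lemma}[{\cite{telatar}, \cite[Section~8.2]{tv}}]
\label{lem:p2p}
Consider the memoryless channel $Y = \bH(S) X + Z$ with input $X \in \mathbb{C}^a$. The state $S$ is i.i.d. on a finite set and known to the receiver. Given $S$, the noise is $\mathcal{CN}(0,\mathbf{\Sigma}(S))$ with $\mathbf{\Sigma}(S)$ positive definite. Fix $\delta>0$. With average power at most $\delta P$ in every codeword, Gaussian random coding achieves every rate below
\begin{align*}
\mathbb{E} \log\det \Big( \mathbf{I} + \tfrac{\delta P}{a} \bH(S)^\dagger \mathbf{\Sigma}(S)^{-1} \bH(S) \Big) = \mathbb{E}[\rank \bH(S)] \log P + O(1).
\end{align*}
\end{lemma}

We say that such a channel \emph{carries} $\mathbb{E}[\rank \bH(S)]$ DoF per use. A receiver may discard outputs according to the state, since this amounts to replacing them by pure noise.

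\subsection{$2M \leq N$}

Here $d^* = pM$. The relay stays silent. Receiver $k$ applies a left inverse of $[\bH_{kk} \ \bH_{kj}]$ and obtains $S_{kt} X_{kt}$ in Gaussian noise. This channel carries $pM$ DoF.

\subsection{$M \geq 2N+L$: The Common Part}
\label{subsec:common}

Put $K = \min(L,N)$. Then
\begin{align*}
d^* = pN + c, \qquad \text{where } c = \min\{pL, (1-p)K\}.
\end{align*}

\textbf{Frames:} A \emph{frame} consists of $T$ blocks of $T$ slots each. We treat each frame as one use of a memoryless vector channel, and code across frames. Write $\tau \prec t$ if slot $\tau$ lies in the block just before that of slot $t$, in the same frame.

Let $\bG$ be the $KT \times LT$ matrix whose $(u,v)$ entry is $1/(u+v)$. Its square submatrices are Cauchy matrices and hence invertible, so \emph{every submatrix of $\bG$ has full rank}. Partition $\bG$ into a $T \times T$ array of $K \times L$ matrices. Let $\bG_{t\tau}$ be the one indexed by the positions of $t$ and $\tau$ within their blocks.

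\textbf{Transmitters:} Fix a small $\epsilon>0$. User $k$ splits its message into a \emph{direct} part with $pN - \epsilon$ DoF per slot and a \emph{relayed} part with $c - \epsilon$ DoF per slot. (The relayed part is omitted if $L=0$.) It encodes the two parts separately into sequences $A_{kt} \in \mathbb{C}^N$ and $U_{kt} \in \mathbb{C}^L$.

Since $M \geq 2N+L$, the stack of the three links leaving transmitter $k$ has a right inverse. The transmitter uses it to choose $X_{kt}$ with
\begin{align*}
\bH_{kk} X_{kt} = A_{kt}, \qquad \bH_{Rk} X_{kt} = U_{kt}, \qquad \bH_{jk} X_{kt} = V_{kt},
\end{align*}
where $V_{kt} \in \mathbb{C}^N$ is specified later. The channel becomes
\begin{align}
Y_{kt} &= S_{kt} A_{kt} + S_{jt} V_{jt} + \bH_{kR} X_{Rt} + Z_{kt}, \label{eq:rx} \\
Y_{Rt} &= S_{1t} U_{1t} + S_{2t} U_{2t} + Z_{Rt}. \label{eq:relay}
\end{align}

\textbf{Receivers:} The next lemma describes what we want to be left with after user $j$ has been removed.

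\begin{lemma}
\label{lem:single}
Suppose that receiver $k$ can form
\begin{align}
\tilde{Y}_{kt} = S_{kt} A_{kt} + \mathbf{J} \sum_{\tau \prec t, \ \tau \sim t} \bG_{t\tau} \big( S_{k\tau} U_{k\tau} + Z_{R\tau} \big) + Z_{kt}, \label{eq:single}
\end{align}
where $\mathbf{J}$ is a fixed $N \times K$ matrix of rank $K$, and the relation $\tau \sim t$ either means $S_{j\tau} = S_{jt}$ or holds for all pairs of slots. If $T$ is large enough, then for all large $P$ receiver $k$ can decode both parts of its message.
\end{lemma}
\begin{IEEEproof}
Given the states, the total noise in a frame is Gaussian, and its covariance is at least $\mathbf{I}$ and does not depend on $P$. By Lemma~\ref{lem:p2p}, it suffices to count ranks.

The receiver first keeps only the slots with $S_{kt}=0$, in which $A_k$ is absent. Consider two consecutive blocks and one equivalence class of $\sim$. Let $\mu$ count the slots of this class in the first block with $S_{k\tau}=1$, and let $\nu$ count those in the second block with $S_{kt}=0$. Apart from the injective factor $\mathbf{J}$, the map from these $\mu$ inputs $U_{k\tau}$ to these $\nu$ outputs is a $K\nu \times L\mu$ submatrix of $\bG$. Its rank is $\min(L\mu, K\nu)$.

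Let $\pi$ be the probability that a slot belongs to the class. Since $S_k$ is independent of $S_j$, the law of large numbers and bounded convergence give
\begin{align*}
\frac{1}{T} \, \mathbb{E} \min(L\mu, K\nu) \longrightarrow \min\{ L \pi p, \ K \pi (1-p) \} = \pi c \qquad (T \to \infty).
\end{align*}
Different classes and different pairs of consecutive blocks involve disjoint inputs and disjoint outputs, so their ranks add. The values of $\pi$ sum to one, and a frame has $T^2$ slots and $T-1$ such pairs. Hence the expected rank per slot tends to $c$, and for large $T$ the relayed part can be decoded.

The receiver now subtracts the terms in $U_k$ from~\eqref{eq:single}. What remains is $S_{kt}A_{kt}$ plus noise, which carries $pN$ DoF per slot. This yields the direct part.
\end{IEEEproof}

It remains to produce~\eqref{eq:single} under $\mathcal{C}_2$ and under $\mathcal{C}'_3$.

\subsection{$M \geq 2N+L$ and $L \geq 2N$}

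Here $K=N$. The stack of $\bH_{1R}$ and $\bH_{2R}$ has a right inverse, so the relay can choose what it sends to each receiver. It forwards to receiver $k$ those observations in which \emph{the other user was in its present state}:
\begin{align}
\bH_{kR} X_{Rt} = \sum_{\tau \prec t, \ S_{j\tau} = S_{jt}} \bG_{t\tau} Y_{R\tau}, \qquad k=1,2. \label{eq:large}
\end{align}
Transmitter $j$ sets
\begin{align*}
V_{jt} = - \sum_{\tau \prec t} \bG_{t\tau} S_{j\tau} U_{j\tau},
\end{align*}
which involves only its own message and its own past states. By~\eqref{eq:rx} and~\eqref{eq:relay}, the total contribution of user $j$ to $Y_{kt}$ is
\begin{align*}
S_{jt} V_{jt} + \sum_{\tau \prec t, \ S_{j\tau} = S_{jt}} \bG_{t\tau} S_{j\tau} U_{j\tau} = 0.
\end{align*}
Indeed, if $S_{jt}=0$ then every term vanishes, and if $S_{jt}=1$ then the sum equals $-V_{jt}$. So $Y_{kt}$ already has the form~\eqref{eq:single}, with $\mathbf{J}=\mathbf{I}$.

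\subsection{$M \geq 2N+L$ and $3L \leq N$}

Here $K=L$ and $c = L\min(p,1-p)$. The relay ignores the states and sends
\begin{align}
X_{Rt} = \sum_{\tau \prec t} \bG_{t\tau} Y_{R\tau}. \label{eq:small}
\end{align}
Transmitter $j$ encodes its relayed message a second time, into a sequence $V_{jt}$ in the orthogonal complement of the range of $\bH_{kR}$. This subspace has dimension $N-L$. Receiver $k$ projects onto it in the slots with $S_{kt}=0$, and sees $S_{jt}V_{jt}$ plus noise. The DoF per slot of this channel are
\begin{align*}
p(1-p)(N-L) \geq \tfrac{1}{2}\min(p,1-p) \cdot 2L = c.
\end{align*}
Receiver $k$ can therefore decode the relayed message of user $j$. It then knows both $U_j$ and $V_j$, and subtracts their contributions from $Y_{kt}$. The result is~\eqref{eq:single}, with $\mathbf{J} = \bH_{kR}$ and all slots in one class.

\subsection{Completing the Proof}

Fix $T$ as in Lemma~\ref{lem:single}. Every transmitted vector is a linear function of the codewords and the relay noise in its frame, with coefficients bounded independently of $P$. A sufficiently small $\delta$ in Lemma~\ref{lem:p2p} therefore meets all power constraints for large $P$.

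Each receiver performs at most three decoding steps. Each step, when supplied with the correct results of the earlier ones, has vanishing error probability as the number of frames grows. The union bound shows that both users achieve $d^*-2\epsilon$ DoF, and we let $\epsilon \to 0$. No transmitter has used the states of the other user. This proves Theorem~\ref{thm:inner}. \hfill $\blacksquare$

\begin{remark}[Why Matching Costs Nothing]
An idle transmitter cannot cancel anything. While user $j$ is idle, rule~\eqref{eq:large} therefore sends receiver $k$ only observations that do not contain user $j$. The restriction is harmless because it splits what the relay collects, $pL$, and what it can deliver, $(1-p)K$, in the same proportion.
\end{remark}

\section{Proof of Theorem~\ref{thm:outer}}
\label{sec:outerproof}

We use the two genies of~\cite{kws} in a single calculation. Its terms are evaluated by a standard estimate.

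\begin{lemma}
\label{lem:entropy}
Let $\mathbf{F}$ and $\bH$ be fixed matrices, with $\bH$ possibly empty. Let $Z$ and $Z'$ be standard complex Gaussian vectors, and let $\mathbb{E}\|X\|^2 \leq \rho$. Then
\begin{align*}
h(\mathbf{F}X+Z \mid \bH X+Z') \leq \left( \rank \begin{bmatrix} \mathbf{F} \\ \bH \end{bmatrix} - \rank \bH \right) \log(1+\rho) + O(1).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Projecting the rows of $\mathbf{F}$ onto the row space of $\bH$ gives $\mathbf{F} = \mathbf{\Lambda}\bH + \mathbf{F}'$, where the rank of $\mathbf{F}'$ is the stated difference. The entropy is at most $h(\mathbf{F}'X + Z - \mathbf{\Lambda}Z')$. This vector has power $O(1+\rho)$ in the range of $\mathbf{F}'$ and power $O(1)$ in its orthogonal complement. Apply the Gaussian maximum entropy bound to each component.
\end{IEEEproof}

We apply the lemma for each $t$ and each value of $S_t$, after subtracting the inputs that the conditioning determines. When we sum over $t$, concavity and the power constraint let us replace $\log(1+\rho)$ by $\log P + O(1)$.

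All entropies below are conditioned on $S^n$. Given both messages, any collection of outputs has entropy at least that of its noise, by the chain rule, and this is nonnegative. Let $\Gamma_t$ be either $(Y_{2t},Y_{Rt})$ or $Y_{2t}$. Fano's inequality gives, with $\epsilon_n \to 0$,
\begin{align*}
n(R_1-\epsilon_n) &\leq h(Y_1^n) - h(Y_1^n \mid W_1), \\
n(R_2-\epsilon_n) &\leq h(Y_1^n,\Gamma^n \mid W_1) = h(Y_1^n \mid W_1) + h(\Gamma^n \mid Y_1^n, W_1).
\end{align*}
Adding the two lines,
\begin{align*}
n(R_1+R_2-2\epsilon_n) \leq \sum_t h(Y_{1t}) + \sum_t h(\Gamma_t \mid Y_{1t}, \Gamma^{t-1}, W_1).
\end{align*}
By Lemma~\ref{lem:entropy}, the first sum contributes the last line of~\eqref{eq:sum}. The two choices of $\Gamma_t$ turn the second sum into the two entries of the minimum.
\begin{itemize}
\item $\Gamma_t = (Y_{2t},Y_{Rt})$: The conditioning determines $X_{1t}$ and $X_{Rt}$. The rank difference is zero if $S_{2t}=0$. Otherwise it is $\min(M,2N+L) - \min(M,N) = \min\{(M-N)^+, N+L\}$.
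\item $\Gamma_t = Y_{2t}$: The conditioning determines $X_{1t}$. The remaining inputs have $m = S_{2t}M+L$ coordinates, and the rank difference is at most $\min(m,2N) - \min(m,N) = \min\{(m-N)^+,N\}$.
\end{itemize}

Finally, $n(R_2-\epsilon_n) \leq \sum_t h(\Gamma_t \mid \Gamma^{t-1}, W_1)$. The same two choices, with $\bH$ empty, give the two entries in the definition of $d^*$. Thus $d_2 \leq d^*$, and $d_1 \leq d^*$ by symmetry. \hfill $\blacksquare$

\section{Discussion}
\label{sec:discussion}

\textit{On the Exact Condition:} Together, Corollary~\ref{cor:nec} and Theorems~\ref{thm:inner} and~\ref{thm:exact} determine which configurations attain interference-free DoF. Neither $\mathcal{C}_3$ nor $\mathcal{C}'_3$ is the exact boundary. For example, $(10,5,1)$ and $(6,3,1)$ both satisfy $\mathcal{C}_3$ and violate $\mathcal{C}'_3$, and only the first attains interference-free DoF.

\textit{Knowledge of the States:} Our schemes use no state feedback, while our converse arguments allow the encoders to depend on all of $S^n$. The same configurations therefore attain interference-free DoF in the coordinated and non-causal models discussed in~\cite{kws}.

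\textit{Open Questions:} We have not determined $\mathcal{D}$ for general configurations. Rule~\eqref{eq:large} also has no immediate extension to three users, since a transmitter would need the current state of another interferer to know what to cancel.

\section{Conclusion}
\label{sec:conclusion}

A linear relay with fixed coefficients is enough for interference-free DoF in the two-user bursty MIMO Gaussian IC, whenever they can be attained at all. Under the conditions of Kim, Wang, and Suh, a one-line cancellation or one extra decoding step removes the interferer, and a single rank count then covers every traffic level.

\appendices

\section{Proof of Corollary~\ref{cor:nec}}
\label{app:nec}

Suppose that $(d^*,d^*)$ satisfies~\eqref{eq:sum} for all $p \in (0,1)$. Three tests suffice.

Letting $p \to 1$ gives $2\min(M,N) \leq (M-N)^+ + N = \max(M,N)$. So either $\mathcal{C}_1$ holds or $M \geq 2N$. Assume the latter, and put $K=\min(L,N)$.

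At $p = \frac{1}{2}$ we have $2d^* = N+K$. The second entry of the minimum in~\eqref{eq:sum} gives
\begin{align*}
N+K \leq \tfrac{1}{2}N + \tfrac{1}{2}(L-N)^+ + \tfrac{3}{4}N + \tfrac{1}{4}K,
\end{align*}
that is, $3K \leq N + 2(L-N)^+$. If $L \leq N$, this yields $\mathcal{C}_3$. If $L>N$, it yields $L \geq 2N$.

In the last case, put $m = \min(M,N+L)$ and $p = N/m$, so that $d^*=N$. The first entry of the minimum gives $2N \leq p(M-N)+N$, or $M-N \geq m$. This forces $m = N+L$ and $M \geq 2N+L$, so $\mathcal{C}_2$ holds. \hfill $\blacksquare$

\section{Proof of Theorem~\ref{thm:exact}}
\label{app:exact}

Condition $\mathcal{C}'_3$ implies $2M \geq 3N+5L$ and is covered by Theorem~\ref{thm:inner}. We may therefore assume $\mathcal{C}_3$ and $r := 2N+L-M > 0$. With $q = \min(p,1-p)$, we have $d^* = pN+qL$.

\subsection{Necessity}

Let $h'$ denote entropy conditioned on $(W_2,S^n)$, and let $Q$ be the collection of outputs $Y_{2t}$ with $S_{1t}=0$. Put $\lambda = n\log P$. Write $\lesssim$ for an inequality that holds up to a term $O(n)$ whose constant does not depend on $P$. Fano's inequality and Lemma~\ref{lem:entropy}, used as in Section~\ref{sec:outerproof}, give
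\begin{align*}
nR_2 + h'(Y_2^n) &\lesssim h(Y_2^n \mid S^n) \lesssim \big[ (2p-p^2)N + (1-p)^2 L \big] \lambda, \\
nR_1 &\lesssim h'(Y_1^n,Y_2^n,Y_R^n) \overset{(a)}{\lesssim} h'(Y_2^n) + h'(Y_R^n \mid Q) + p(M-N-L)\lambda, \\
nR_1 &\lesssim h'(Y_1^n,Q) \overset{(b)}{\lesssim} h'(Q) + pN\lambda, \\
h'(Q) + h'(Y_R^n \mid Q) &= h'(Y_R^n) + h'(Q \mid Y_R^n) \overset{(c)}{\lesssim} pL\lambda.
\end{align*}
For $(a)$, once $Y_R^{t-1}$ is given, the only unknown input is $S_{1t}X_{1t}$, and the stack of $\bH_{21}$ and $\bH_{R1}$ has rank $N+L$. For $(b)$, when $S_{1t}=0$ the only unknown input is $X_{Rt}$, and $\bH_{2R}$ is injective. For $(c)$, the conditioning and $Y_R^n$ determine $Q$ up to receiver noise.

When the four lines are added, the entropies cancel, and we obtain
\begin{align*}
2d_1+d_2 \leq pM + (2p-p^2)N + (1-p)^2 L.
\end{align*}
At $p=\frac{1}{2}$ and $d_1=d_2=(N+L)/2$, this reads $2M \geq 3N+5L$.

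\subsection{Sufficiency}

The condition is equivalent to $N-L \geq 2(L+r)$. Use the frames of Section~\ref{subsec:common}, and \emph{mark} the first $\lfloor qT/p \rfloor$ slots of each block. The relay follows~\eqref{eq:small}, but sums only over marked $\tau$.

Transmitter $k$ sends the sum of a \emph{common} codeword and a \emph{private} codeword. The common codeword takes values in $\mathbb{C}^M$ and has $q(L+r)-\epsilon$ DoF per slot. The private codeword has $pN-qr-\epsilon$ DoF per slot. It lies in $\ker\bH_{jk} \cap \ker\bH_{Rk}$ in marked slots and in $\ker\bH_{jk}$ in the others. It is thus never forwarded and never reaches receiver $j$. By the rank assumptions, $\bH_{kk}$ maps these two subspaces onto spaces of dimensions $M-N-L = N-r$ and $N$, respectively. Receiver $k$ decodes in three steps.

\begin{enumerate}
\item In the slots with $S_{kt}=0$, it projects away the range of $\bH_{kR}$. This leaves a channel for the common codeword of user $j$ that carries $p(1-p)(N-L) \geq q(L+r)$ DoF per slot. The receiver decodes that codeword and removes user $j$ entirely.

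\item It keeps the slots with $S_{kt}=0$, and also the marked slots with $S_{kt}=1$. In the latter it projects onto the $r$ dimensions orthogonal to its private signal. Group these projections in block $b$ with the idle slots of block $b+1$. This group depends only on the common inputs of blocks $b$ and $b-1$. The channel matrix is therefore block triangular, and its rank is at least the sum of the ranks of its diagonal blocks.

The stack of $\bH_{kk}$ and $\bH_{Rk}$ is surjective, so the $r$ projected coordinates and the $L$ relay coordinates of a common input can be chosen freely. A diagonal block thus has rank $r\mu + L\min(\mu,\nu)$, where $\mu$ counts the active marked slots of block $b$ and $\nu$ counts the idle slots of block $b+1$. Since $\mu/T \to q$ and $\nu/T \to 1-p \geq q$ in probability, the channel carries at least $q(L+r)-o(1)$ DoF per slot as $T \to \infty$. The receiver decodes its own common codeword and subtracts it.

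\item The remaining channel carries $q(N-r)+(p-q)N-o(1) = pN-qr-o(1)$ DoF per slot, which suffices for the private codeword.
\end{enumerate}

By the union bound, one Gaussian random codebook for the common message works at both receivers. Power and error probability are handled as in Section~\ref{sec:innerproof}. Each user achieves $pN+qL-2\epsilon = d^*-2\epsilon$ DoF, and we let $\epsilon \to 0$. \hfill $\blacksquare$

\end{document}
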